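\documentclass[a4paper,12pt]{article}
\usepackage[parfill]{parskip}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\overline{\mathbb{R}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The classification of toroidal circle planes with\\
three-dimensional groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all toroidal circle planes, and among them all flat Minkowski planes,
that admit a three-dimensional connected group of automorphisms. Apart from
half-classical planes, they are described by convexity conditions on functions of
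one variable. We obtain planes of group dimension $3$ in the two cases where none
were known, and planes of group dimension $3$ that violate the Axiom of Touching.
\end{abstract}

\section{Introduction}

A toroidal circle plane is a geometry on the torus in which any three pairwise
non-parallel points lie on a unique circle. If the Axiom of Touching also holds,
it is a flat Minkowski plane. The automorphism group of a toroidal circle plane is
a Lie group, whose dimension is called the \emph{group dimension} of the plane.
Schenkel \cite{Sch} found the flat Minkowski planes of group dimension at least $4$.
Creutz, Ho and Steinke \cite{CHS1} proved that there are no other toroidal circle
planes of such a group dimension.

For dimension $3$, the same authors \cite{CHS2} listed the possible groups and
actions in five cases, cf.\ Theorem \ref{list} below. They posed the problem of
finding the planes that belong to each group. Their Case 2 gives the half-classical
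planes. In Case 5, where exactly one point is fixed, two groups from a one-parameter
family have been dealt with. They lead to the planes of Artzy and Groh \cite{AG} and
to Ho's strongly hyperbolic planes \cite{Ho1,Ho2}. Steinke \cite{St1,St2} gave
examples for Case 1. No plane of group dimension $3$ was known in Cases 3 and 4.
It was also open whether such a plane can violate the Axiom of Touching, as
Polster's planes \cite{Pol} of group dimension $2$ do, cf.\ \cite{CHS1}.

In this paper we solve the problem for every group in the list. No smoothness is
assumed. Let $\RR=\R\cup\{\infty\}$ and $\Lambda=\mathrm{PSL}(2,\R)$. With
$a,e>0$ and $b,c$ real, put
\begin{align*}
\Sigma_0&=\{(x,y)\mapsto(ax+b,\,y+c)\} &&\text{on }\RR\times\R/\mathbb Z,\\
\Sigma_2&=\{(x,y)\mapsto(ax+b,\,ey)\} &&\text{on }\RR\times\RR,\\
\Phi_d&=\{(x,y)\mapsto(ax+b,\,a^dy+c)\} &&\text{on }\RR\times\RR.
\end{align*}
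The circles of a plane fall into a \emph{positive} and a \emph{negative half},
according to their orientation as homeomorphisms. The reflection
$(x,y)\mapsto(-x,y)$ normalises the three groups above and exchanges orientations.
For these groups it is therefore enough to describe halves of one orientation.

\begin{theorem}\label{main}
A toroidal circle plane admits a $3$-dimensional connected group of automorphisms
if and only if it is isomorphic to one of the following.
\begin{enumerate}
\item A half-classical plane $\M(f,\id)$.
\item A plane consisting of a half as in Theorem \ref{A} or \ref{B} and the
reflection of a second such half for the same group.
\item A plane consisting of a positive and a negative half as in Theorem \ref{C}.
\end{enumerate}
The two halves can be chosen independently.
\end{theorem}

A homeomorphism $g$ of $\RR$ is \emph{semi-multiplicative} if, for some $r,s>0$,
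we have $g(x)=x^r$ for $x\ge0$ and $g(x)=-s|x|^r$ for $x<0$.

\begin{theorem}\label{A}
\begin{enumerate}
\item The $\Sigma_0$-invariant positive halves are precisely the sets
$\{x\mapsto f(ax+b)+c\}$, where $f:\R\to(0,1)$ is a $C^1$ bijection such that
$f'>0$ and $1/f'$ is strictly convex.
\item The $\Sigma_2$-invariant positive halves are precisely the unions of the
$\Sigma_2$-orbits of four orientation-preserving homeomorphisms $g,-1/h,f_+,f_-$
of $\RR$, where $g,h$ are semi-multiplicative, $f_\pm(\infty)=\pm1$, and $f=f_\pm$
satisfies the following.
\begin{enumerate}
\item On $\R$, apart from its zero and its pole, $f$ is $C^1$ with $f'>0$, and
$\pm f/f'$ extends to a strictly convex function on $\R$.
\item The function $g^{-1}\circ f$ has a finite positive derivative at the zero of
$f$, and $h^{-1}\circ(-1/f)$ has one at the pole of $f$.
\end{enumerate}
\end{enumerate}
\end{theorem}

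For instance, the normal distribution function defines a $\Sigma_0$-invariant half.

A \emph{pencil} is a family $(f_t)_{t>0}$ of homeomorphisms of $\RR$ such that
$t\mapsto|f_t(x)|$ is an increasing bijection of $(0,\infty)$ for each real $x\ne0$.
It has \emph{type H} if its members exchange $0$ and $\infty$ and satisfy $xf(x)>0$.
It has \emph{type} $\eps=\pm1$ if they fix $0$ and $\infty$ and satisfy
$\eps xf(x)>0$. The right and left \emph{branches} of a member $f$ are the functions
$u(x)=|f(\pm x)|$ on $(0,\infty)$. For $d<1$ we call $u$ \emph{$d$-admissible} if it
is $C^1$, if $u'$ has no zero, and if
\[
w=|u'|^{1/(d-1)}\quad\text{is strictly convex, strictly concave, or affine.}
\]
Exchanging the coordinates replaces $d$ by $1/d$, so we need only consider $d\le1$.

\begin{theorem}\label{B}
Let $d\le1$. The $\Phi_d$-invariant negative halves are precisely the sets that
consist of the Euclidean lines of negative slope and of all translates of the members
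of a pencil of type H with the following properties.
\begin{enumerate}
\item The pencil is invariant under the maps $(x,y)\mapsto(ax,a^dy)$, $a>0$.
\item Every branch is $C^1$ and strictly convex, and is $d$-admissible if $d<1$.
\item If $d=0$, then $w(x)/x\to0$ as $x\to0$, for every branch.
\end{enumerate}
\end{theorem}

The cases $d=1$ and $d=0$ recover the planes of \cite{AG} and \cite{Ho1,Ho2}. We
claim no novelty for these two values.

\begin{theorem}\label{C}
Let $\Lambda$ act diagonally, that is, by conjugation on circles. The
$\Lambda$-invariant halves of orientation $\eps$, containing $\id$ if $\eps=1$, are
precisely the following sets. Take a pencil of type $\eps$, containing $\id$ if
$\eps=1$, that is invariant under conjugation by $x\mapsto ax$ $(a>0)$ and
$x\mapsto-1/x$, and whose branches are $(-1)$-admissible. Form all
$\Lambda$-conjugates of its members. If $\eps=1$, add the elliptic and parabolic
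elements of $\Lambda$.
\end{theorem}

Finally we single out the flat Minkowski planes and answer the existence questions.

\begin{theorem}\label{D}
\begin{enumerate}
\item All halves in Theorem \ref{A}, and those in Theorem \ref{B} with
$0\le d\le1$, satisfy the Axiom of Touching.
\item A half in Theorem \ref{B} with $d<0$ satisfies it if and only if $u_1-u_2$ and
$u_1^{-1}-u_2^{-1}$ are unbounded whenever $u_1,u_2$ are distinct branches on the
same side.
\item A half in Theorem \ref{C} satisfies it if and only if $f_1-\id$ and
$(f_1-\id)^{-1}-(f_2-\id)^{-1}$ map $\R$ onto $\R$ for all distinct members
$f_1,f_2\ne\id$ of the pencil.
\item Each of $\Sigma_0$ and $\Sigma_2$ acts on flat Minkowski planes of group
dimension $3$. The diagonal group $\Lambda$, and each $\Phi_d$ with $d<0$, acts on a
toroidal circle plane of group dimension $3$ that is not a flat Minkowski plane.
\end{enumerate}
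\end{theorem}

\begin{remark}
For $0\le d\le1$ the pencil in Theorem \ref{B} is a single orbit, so it is given by
two functions. For $d<0$ the right branches comprise the curves $kx^d$, with $k$ in a
closed subset of $(0,\infty)$, and one orbit for each complementary interval. The
same holds on the left, and the two sides are matched by an equivariant increasing
bijection. The pencils of Theorem \ref{C} have the same form, with $kx$ in place of
$kx^d$. Two planes of group dimension $3$ with the same group are isomorphic exactly
when they differ by a change of coordinates that normalises the group. We do not
tabulate these changes.
\end{remark}

The paper is organised as follows. Section 2 collects general tools, and Sections
3 to 6 contain the proofs. The use of convexity to build circles follows
\cite{AG,Ho2}. In Section 5 we use the classical relation between cross-ratios and
the Schwarzian derivative, cf.\ \cite[Chapter IV]{MS}. The comparison of curves
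there is modelled on the theory of arcs of monotone curvature and on Ghys' theorem
on the zeros of the Schwarzian, cf.\ \cite{OT}. We prove the forms that we need.

\section{Preliminaries}

\subsection{Toroidal circle planes and their halves}

The point set is $\mathbb S^1\times\mathbb S^1$. Two points are \emph{parallel} if
they share a coordinate. Circles are graphs of homeomorphisms of $\mathbb S^1$, and
we identify a map with its graph. The \emph{Axiom of Joining} asks for a unique
circle through any three pairwise non-parallel points. The \emph{Axiom of Touching}
holds at $p$ if, for every circle $C\ni p$ and every $q\notin C$ not parallel to $p$,
exactly one circle through $q$ meets $C$ in $p$ alone.

Three pairwise non-parallel points determine the orientation of any homeomorphism
through them. A \emph{half} is a set of homeomorphisms of one orientation that joins
each triple of this orientation exactly once. Thus a toroidal circle plane is just a
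pair of halves of opposite orientations. Homeomorphisms of opposite orientations meet
exactly twice, so the Axiom of Touching also concerns each half separately. The
halves of the classical plane are the two components of the group
$\mathrm{PGL}(2,\R)$ of M\"obius maps. For an orientation-preserving homeomorphism
$f$, the plane $\M(f,\id)$ has the halves $\Lambda$ and
$(\mathrm{PGL}(2,\R)\setminus\Lambda)f$. It admits $\Lambda$ acting on the second
coordinate.

We use two standard facts, cf.\ \cite[Section 2]{CHS1}. First, joining is continuous
with respect to uniform convergence of circles. Second, the circles through a point
$p$ and the parallel classes not through $p$ form an $\R^2$-plane, the
\emph{derived plane} at $p$. In an $\R^2$-plane the lines through a point form a
space homeomorphic to $\mathbb S^1$, cf.\ \cite[Chapter 31]{CPP}.

\begin{theorem}[{\cite[Theorem 1.2]{CHS2}}]\label{list}
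Let $\Sigma$ be a $3$-dimensional connected group of automorphisms of a toroidal
circle plane. In suitable coordinates, possibly exchanged, one of the following holds.
\begin{enumerate}
\item $\Sigma=\Lambda$ acts diagonally, and the diagonal is a circle.
\item $\Sigma\cong\Lambda$, and the plane is isomorphic to some $\M(f,\id)$.
\item $\Sigma=\Sigma_0$.
\item $\Sigma=\Sigma_2$, or
$\Sigma=\{(x,y)\mapsto(a\operatorname{sgn}(x)|x|^b,\,b^dy+c)\mid a,b>0,\ c\in\R\}$
with $d<0$.
\item $\Sigma=\Phi_d$ with $d\le1$.
\end{enumerate}
\end{theorem}

\subsection{Three general lemmas}

We write $u[x,x']=(u(x')-u(x))/(x'-x)$. A continuous function on an interval that
meets each line at most twice is strictly convex or strictly concave.

Let $f,g$ have the same orientation. Identify $\mathbb S^1$ with $\R/\mathbb Z$ and
take lifts $F,G$. Then $F-G$ is periodic with oscillation less than $1$. We can
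therefore choose the lifts so that the common points of $f$ and $g$ correspond to the
zeros of $F-G$. We say that $f$ and $g$ \emph{cross} where $F-G$ changes sign.

\begin{lemma}\label{cross}
Two circles of a half that have two common points cross at both.
\end{lemma}
\begin{proof}
Otherwise we may assume $F\ge G$. Lower the two common points slightly and join them
to a third point of $f$. The resulting circle is close to $f$, so it meets $g$ four
times.
\end{proof}

Hence the circles of a half through $(0,0)$ and $(\infty,\infty)$ form a pencil. So
do the circles of a negative half through $(0,\infty)$ and $(\infty,0)$. A
one-parameter group that preserves a pencil acts on its parameter interval as a flow.
Each member is thus either fixed or moved strictly monotonically.

A \emph{cross} is the union of a horizontal and a vertical parallel class. As
$t\to0$ or $t\to\infty$, the members of a pencil accumulate only on a cross.

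\begin{lemma}\label{glue}
Let $\M$ be a classical half, and let $\M_0\subset\M$ be closed with connected
complement. Let $\F_1$ be a non-empty set of homeomorphisms of the same orientation,
disjoint from $\M_0$. Then $\F=\M_0\cup\F_1$ is a half if the following hold.
\begin{enumerate}
\item Distinct members of $\F$ have at most two common points.
\item Each member of $\F_1$ lies in the image of a continuous injection $\R^3\to\F_1$.
\item Each sequence in $\F_1$ has a subsequence that converges to a member of $\F$
or accumulates only on a cross.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ denote evaluation at three distinct points. It is injective on $\F$ and maps
$\M$ homeomorphically onto the $3$-manifold $T$ of triples of the given orientation.
So $e(\F_1)$ lies in the connected set $T\setminus e(\M_0)$. It is open by invariance
of domain. It is closed in $T\setminus e(\M_0)$ because no cross contains three
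pairwise non-parallel points. Hence $e(\F)=T$.
\end{proof}

\begin{lemma}\label{touch}
Suppose that, in some charts on the two factors, all circles of a half through $p$
have a finite non-zero derivative at $p$. Each of the following conditions implies
the Axiom of Touching at $p$.
\begin{enumerate}
\item Circles with the same derivative at $p$ do not cross at $p$.
\item A one-parameter group of automorphisms fixes $p$ and multiplies these
derivatives by $e^s$, $s\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the derived plane, joining $q$ to the points of $C$ maps $\R$ continuously and
injectively into the space $\mathbb S^1$ of lines through $q$. Some line is missed,
and it is a touching circle. It does not cross $C$ at $p$, so it has the same
derivative there. Two touching circles through $q$ would thus have equal derivatives
at $p$ and, by Lemma \ref{cross}, would cross at $p$. This contradicts the first
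condition. Under the second, change the derivative of one of them slightly, against
the direction of crossing. This creates a new common point on each side of $p$, which
is impossible.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{A}}

Theorem \ref{main} follows from Theorems \ref{list}, \ref{A}, \ref{B} and \ref{C},
together with the next lemma.

\begin{lemma}
The groups with $d<0$ in Case 4 of Theorem \ref{list} do not occur.
\end{lemma}
\begin{proof}
Let $f$ be the circle through $(0,0),(1,1),(\infty,\infty)$, and let
$a=f^{-1}(2^d)>0$. The automorphism $(x,y)\mapsto(a\operatorname{sgn}(x)x^2,2^dy)$
sends these three points to points of $f$, so it fixes $f$. It also fixes the class
$x=1/a$. Hence $f(1/a)=2^df(1/a)$, although $0<f(1/a)<\infty$.
\end{proof}

Both $\Sigma_0$ and $\Sigma_2$ contain the group $\mathrm L_2$ of maps
$x\mapsto ax+b$, $a>0$. In an invariant positive half $\F$, each set
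$\F_\eta=\{f\in\F\mid f(\infty)=\eta\}$ is a single $\mathrm L_2$-orbit. This orbit
depends continuously on $\eta$, in the sense that it has locally a continuous
representative.

Conversely, let $\F$ be any set of orientation-preserving homeomorphisms with these
two properties. For a positively ordered triple $y_1,y_2,y_3$, put
\[
R(\eta)=\frac{x_3-x_2}{x_2-x_1}\in\RR,\qquad x_i=f^{-1}(y_i),\quad f\in\F_\eta .
\]
This ratio classifies positively ordered triples in $\RR$ up to $\mathrm L_2$. So
$\F$ is a half if and only if $R$ is always bijective. Now $R$ is continuous and takes
the values $0,-1,\infty$ exactly at $y_1,y_2,y_3$. On the arc from $y_3$ to $y_1$ we
have $x_1<x_2<x_3$, and $R$ runs from $+\infty$ to $0$. Permuting the $y_i$
cyclically, we see that
\begin{equation}\label{R}
\F\text{ is a half}\iff R\text{ decreases strictly from $y_3$ to $y_1$, for all triples.}
\end{equation}

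\begin{lemma}\label{flow}
Let $\psi_s$ be a flow on the second factor that preserves $\F$. Let $I$ be an orbit
traversed in the positive direction, and let $f\in\F$ with $f(\infty)\in I$. Then the
monotonicity in \eqref{R} holds along $I$ if and only if $\theta_s=f^{-1}\psi_sf$ is
given on $\R$ by an equation $\dot x=\varphi(x)$ with $\varphi$ strictly convex. For
the negative direction the same holds with $\varphi$ strictly concave.
\end{lemma}
\begin{proof}
Replacing $f$ by $\psi_sf$ replaces $x_i$ by $\theta_{-s}(x_i)$. So the monotonicity
says that $\theta_s$ strictly increases the ratio of any $x_1<x_2<x_3$ as $s$ grows,
as long as the points stay finite. If $\dot x=\varphi(x)$, the logarithmic derivative
of the ratio is $\varphi[x_2,x_3]-\varphi[x_1,x_2]$. Strict convexity is therefore
sufficient.

Conversely, the monotonicity makes $\theta_s$ strictly convex on any given compact
interval, for small $s>0$. Orbits are monotone in $s$, hence differentiable almost
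everywhere. So the convex functions $(\theta_s-\id)/s$ have a finite limit, as
$s\to0+$, on a dense set. They then converge locally uniformly to a convex function
$\varphi$, cf.\ \cite[Theorem 10.8]{Roc}. Each orbit has the continuous right
derivative $\varphi(\theta_sx)$ and so solves $\dot x=\varphi(x)$. If $\varphi$ were
affine on an interval, $\theta_s$ would be affine on a subinterval for small $s$.
Hence $\varphi$ is strictly convex. Reversing time gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
1) For $\Sigma_0$ the half is the orbit of one $f\in\F_0$, and continuity in $\eta$
is automatic. With $\psi_s(y)=y+s$ we have $f(\theta_sx)=f(x)+s$, that is,
$\varphi=1/f'$. Now apply \eqref{R} and Lemma \ref{flow}.

2) Let $\F$ be a $\Sigma_2$-invariant half, and let $g\in\F_\infty$ fix $0$ and $1$.
For $a>0$, the circles $g(ax)$ and $g(a)g(x)$ agree at $0,1,\infty$, so they coincide.
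Thus $g$ is semi-multiplicative. The map $y\mapsto-1/y$ normalises $\Sigma_2$, so
$\F_0$ contains $-1/h$ with $h$ semi-multiplicative. The remaining circles form the
orbits of some $f_\pm\in\F_{\pm1}$. For $\psi_s(y)=e^sy$ we have $\varphi=f/f'$, and
Lemma \ref{flow} gives (a).

Let $x_0$ be the zero of $f=f_\pm$. Since $f$ meets each circle $g(ax+b)$ at most
twice, $g^{-1}\circ f$ is convex or concave near $x_0$. It therefore has finite
positive one-sided derivatives $\lambda_\pm$ at $x_0$. By continuity of joining, the
circles
\begin{equation}\label{zoom}
x\mapsto f(x_0+\delta x)/f(x_0+\delta)
\end{equation}
tend to $g$ as $\delta\to0+$. At $x=-1$ this gives $g(-\lambda_-/\lambda_+)=g(-1)$,
so $\lambda_-=\lambda_+$. The pole is treated by means of $y\mapsto-1/y$. This
proves (b).

3) Conversely, (b) implies that the maps \eqref{zoom} tend to $g$, and likewise at
the pole. So $\F_\eta$ is continuous also at $\eta=\infty$ and $\eta=0$. By (a) and
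Lemma \ref{flow}, the continuous function $R$ decreases strictly on the arc from $y_3$
to $y_1$ away from these two points, hence on the whole arc. Now \eqref{R} applies.
\end{proof}

\section{Proof of Theorem \ref{B}}

The map $(x,y)\mapsto(-x,-y)$ normalises $\Phi_d$ and exchanges left and right
branches. It therefore suffices to prove statements about branches on the right.

Consider a pencil of type H with strictly convex $C^1$ branches $u_t$. For $m>0$ let
$X_t(m)$ be the point where $u_t'=-m$. We use two conditions, on both sides:
\begin{itemize}
\item[(M)] for $t>s$, the function $X_t-X_s$ is strictly monotone;
\item[(U)] for $m<m'$, we have $X_t(m)-X_t(m')\to\infty$ as $t\to\infty$.
\end{itemize}
The function $P_t(m)=\min_x(u_t(x)+mx)$ satisfies $P_t'=X_t$ and $P_t(0+)=0$, and
$P_t>P_s$ for $t>s$. Also $X_t(m)\to0$ as $m\to\infty$. So under (M) the function
$X_t-X_s$ is positive and decreasing.

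For $d<1$, the function $w$ of a branch is an increasing homeomorphism of
$(0,\infty)$ with inverse $v(z)=X(z^{d-1})$. The map $(x,y)\mapsto(ax,a^dy)$ replaces
$u(x)$ by $a^du(x/a)$ and $v(z)$ by $av(z/a)$. Condition (M) says that $v_t-v_s$
increases strictly for $t>s$.

\begin{lemma}
Every $\Phi_d$-invariant negative half has the form stated in Theorem \ref{B}.
\end{lemma}
\begin{proof}
1) Let $f$ be a circle through $(\infty,\infty)$. It is determined by two of its
values, so its stabiliser has positive dimension. If the stabiliser contains a
one-parameter group of translations, then $f$ is a line. Otherwise it contains a
one-parameter group that fixes a vertical, and hence a finite point of $f$. Moving
this point to the origin, we get $f(ax)=a^df(x)$ for $a>0$, which forces $d>0$. If
$d<1$, then $f(x+1)-f(x)$ tends to $0$ at both ends, so it takes some value twice. A
translate of $f$ then meets $f$ three times, which is impossible. If $d=1$, then $f$
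shares a ray with a translate. It equals this translate and so is a line.

By the Axiom of Joining, all lines of negative slope are circles. The other circles
are the translates of an invariant pencil of type H. Its branches meet each line at
most twice, so they are strictly convex.

2) We show that the branches are $C^1$. Let $d<1$, and suppose that $u$ has one-sided
slopes $m_1<m_2<0$ at $x_0$. Some element of $\Phi_d$ fixes this corner and multiplies
slopes by a factor $\lambda<1$ with $\lambda m_1<m_2$. Shift the image of $u$ to the
right by $\delta$ and subtract it from $u$. The difference decreases to the left of
$x_0$, increases on $[x_0,x_0+\delta]$, and then decreases again. The two decreases
are bounded away from $0$ as $\delta\to0$, while the increase tends to $0$. So some
value is taken three times, contrary to the Axiom of Joining.

For any $d$ and $m>0$, the circles through $(-1,m),(0,-\delta),(1,-m)$ tend to the
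line $y=-mx$ as $\delta\to0+$. Over $[-2,2]$ they are eventually translates of right
branches. By convexity,
\begin{equation}\label{slopes}
\text{their slopes tend to $-m$ uniformly on }[-1,1].
\end{equation}
If $d=1$, all right branches are homothetic. Then \eqref{slopes} shows that their
slopes are dense in $(-\infty,0)$, so there is no corner.

3) We prove (M). Suppose that $P_t-P_s$ agrees with $bm+c$ for three values of $m$.
Then $u_t(x)$ and $u_s(x-b)+c$ have three common tangents. For each tangent, the two
curves meet over the closed interval between the points of contact. These three
intervals are disjoint, because on each of them the lower convex envelope of the two
curves has the corresponding slope. So two distinct circles have three common points.
This contradiction shows that $P_t-P_s$ is strictly convex or strictly concave, which
is (M).

4) Let $d<1$. A branch fixed by the maps $(ax,a^dy)$ is $kx^d$, and its $w$ is linear.
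For any other branch, (M) shows that $av(z/a)-v(z)$ increases strictly in $z$ for all
$a>1$, or decreases strictly for all $a>1$. In the first case, comparing its values
at $z$ and $az$ gives $v[z/a,z]>v[z,az]$. So $v$ is concave on every geometric
progression. Letting $a\to1$ shows that $v$ is concave, and the strict inequality
shows that it is strictly concave. In the second case $v$ is strictly convex. Hence
$u$ is $d$-admissible.

If $0\le d<1$, then $w$ is strictly convex. Otherwise $w(x)\le Cx$ for large $x$, and
$|u'|=w^{d-1}$ would not be integrable at $\infty$. Suppose that $d=0$ and that
$w(x)/x\to c>0$ as $x\to0$. The pencil is one orbit, so the functions $w=1/|u'|$ of
all right branches have difference quotients at least $c$. This contradicts
\eqref{slopes}.
\end{proof}

\begin{lemma}
A pencil as in Theorem \ref{B} satisfies \textup{(M)} and \textup{(U)}.
\end{lemma}
\begin{proof}
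If $d=1$, the pencil is one orbit, along which $X$ is replaced by $aX$. Both
conditions follow.

Let $d<1$. If $v$ is strictly convex or strictly concave, then $av(z/a)-v(z)$ is
strictly monotone for $a\ne1$. So (M) holds within each orbit. Given (M), condition
(U) follows once we know that, for fixed $z<z'$, the numbers $v_t[z,z']$ are
unbounded.

If $0\le d<1$, there is just one orbit, and $w$ is strictly convex as above. Moreover
$w(x)/x\to0$ as $x\to0$. For $d=0$ this is assumed. For $d>0$ it holds because $|u'|$
is not integrable at $0$. Hence $v[z/a,z'/a]\to\infty$ as $a\to\infty$.

Let $d<0$, and let $K$ be the range of $u(x)/x^d$. It is a point if $u$ is invariant.
Otherwise $u(x)/x^d$ is strictly monotone and $K$ is an open interval. The sets $K$
of the different orbits partition $(0,\infty)$, in the order of the pencil. By
l'H\^opital's rule, $v(z)/z$ and $(|d|\,u(x)/x^d)^{1/(1-d)}$ have the same limit at
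$0$, and the same limit at $\infty$. Since $v$ is strictly convex, strictly concave or
linear, its difference quotients lie in $(|d|K)^{1/(1-d)}$. Also $v[z/a,z'/a]$
approaches both ends of this set as $a$ varies. This gives (M) for different orbits,
as well as the required unboundedness.
\end{proof}

\begin{lemma}\label{suffB}
If a pencil satisfies \textup{(M)} and \textup{(U)}, then the translates of its
members and the lines of negative slope form a half. Two of these circles that are
tangent at a finite point do not cross there.
\end{lemma}
\begin{proof}
We apply Lemma \ref{glue}, with $\M_0$ the set of lines of negative slope. Its second
condition is clear.

1) The function $f_t(x)+mx$, $m>0$, is positive and strictly convex for $x>0$. It is
negative and strictly concave for $x<0$. So $f_t$ meets each line at most twice.

Now compare $f_t(x)$ with $f_s(x-b)+c$. By symmetry let $t\ge s$ and $b\ge0$. The
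common points are the finite solutions of $E(x):=f_t(x)-f_s(x-b)=c$, together with
$(0,\infty)$ if $b=0$ and $(\infty,0)$ if $c=0$. At $x=X_t(m)>b$, the derivative $E'$
has the sign of $b-(X_t(m)-X_s(m))$. For $b>0$, condition (M) therefore gives the
following.
\begin{itemize}
\item On $(b,\infty)$, the function $E$ increases from $-\infty$, has at most one
turning point, and tends to $0$. Moreover $E<f_t(b)$.
\item On $(0,b)$, it is strictly convex, and $E>f_t(b)>0$.
\item On $(-\infty,0)$, it decreases strictly from $0$ to $-\infty$.
\end{itemize}
So $E$ takes each non-zero value at most twice, and the value $0$ at most once. If
$b=0$ and $t>s$, then $E'<0$ and $E(x)$ has the sign of $x$, so $E$ is injective and
has no zero. If $b=0$ and $t=s$, distinct circles meet only at $(0,\infty)$. In all
cases there are at most two common points. Every tangency that occurs is a strict
local extremum of the difference, which proves the last assertion.

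2) Let $g_n(x)=f_{t_n}(x-b_n)+c_n$. We pass to subsequences freely. If $b_n$ and
$c_n$ are bounded, then $g_n$ tends to a circle or accumulates only on a cross. The
symmetries $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$ preserve (U), so otherwise
we may assume $b_n\to-\infty$.

We claim that $g_n'$ tends locally uniformly to a constant $\mu\in[-\infty,0]$. If
$t_n$ is bounded, convexity gives $\mu=0$. If $t_n\to\infty$, let $\mu=\lim g_n'(0)$.
By (U), the slope cannot run through a fixed non-degenerate interval while $x$ stays
bounded. This proves the claim. If the graphs have no finite accumulation point, they
accumulate only on the cross through $(\infty,\infty)$. Otherwise they tend to a line
if $-\infty<\mu<0$, and accumulate only on a cross if $\mu=0$ or $\mu=-\infty$.
\end{proof}

This proves Theorem \ref{B}.

\section{Proof of Theorem \ref{C}}

Let $D$ be the diagonal of the torus. We first interpret admissibility geometrically
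and show that it is necessary. We then compare branches with M\"obius maps to show
that it is sufficient.

\subsection{Spirals and necessity}

An increasing homeomorphism $u$ of $(0,\infty)$ is a \emph{spiral} if it meets every
M\"obius map in at most three points. For $x_1<x_2<x_3<x_4$ put
\[
\ell(x_1,\dots,x_4)=\log\frac{(x_3-x_1)(x_4-x_2)}{(x_3-x_2)(x_4-x_1)}
=\int_{x_1}^{x_2}\!\!\int_{x_3}^{x_4}\frac{dy\,dx}{(y-x)^2},
\]
and let $\Delta=\ell(u(x_1),\dots,u(x_4))-\ell(x_1,\dots,x_4)$. Then $u$ is a spiral
if and only if $\Delta$ never vanishes, in which case $\Delta$ has constant sign. As
$\Delta$ is additive in each of the intervals $[x_1,x_2]$ and $[x_3,x_4]$, the strict
sign persists for $x_1=0$ and for $x_4=\infty$. So the bound of three points holds
even when $(0,0)$ and $(\infty,\infty)$ are counted. In particular a spiral meets
each line at most twice, so it is strictly convex or strictly concave.

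\begin{lemma}\label{spiral}
The $(-1)$-admissible increasing homeomorphisms of $(0,\infty)$ are the spirals and
the linear maps.
\end{lemma}
\begin{proof}
Magnifying a spiral at a corner would give a broken line on which $\Delta$ has a weak
constant sign. But on a broken line $\Delta$ takes opposite signs when the corner lies
in $(x_1,x_2)$ and when it lies in $(x_3,x_4)$. So spirals are $C^1$ with $u'>0$.

For any $C^1$ map $u$ with $u'>0$, the number $\Delta$ is the integral of
\[
\frac{u'(x)u'(y)}{(u(y)-u(x))^2}-\frac1{(y-x)^2}.
\]
Let $l$ be the chord of $w=(u')^{-1/2}$ over $[x,y]$. Since
$\int_x^yl^{-2}=(y-x)/(w(x)w(y))$, the integrand has the sign of
$\int_x^y(l^{-2}-w^{-2})$. Hence strict concavity of $w$ gives $\Delta>0$. Conversely,
$\Delta>0$ excludes any interval inside which $w<l$, so $w$ is concave. It is strictly
concave because $u$ is not M\"obius on any interval. The case $\Delta<0$ corresponds
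to convexity in the same way. Finally, $w$ is affine exactly when $u$ is M\"obius,
and hence linear.
\end{proof}

\begin{lemma}\label{rolle}
Let $C$ be a circle of a $\Lambda$-invariant half, and let $B$ be a component of
$C\setminus D$. A M\"obius map that meets $B$ in four points contains $B$.
\end{lemma}
\begin{proof}
Off $D$, the graph of the M\"obius map is a level set of a function
$H=q(x,y)/(x-y)$, where $q=\alpha xy+\beta(x+y)+\gamma\ne0$. We have
\[
(x-y)^2\,dH=q(x,x)\,dy-q(y,y)\,dx .
\]
So $H$ is invariant under the flow $\gamma_s$ in $\Lambda$ generated by
$q(x,x)\partial_x$. Its critical points are the fixed points of the flow, and there
are at most two of them off $D$.

We show that $\gamma_sC$ meets $C$ three times for all small $s$. If $H$ is constant
on a subarc of $B$, this subarc contains a piece of an orbit, and the claim is clear.
Otherwise $H|_B$ has three local extrema, one between each two consecutive given
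points. Let $p$ be one of them, say a maximum. If $p$ is fixed by the flow, it lies
on $\gamma_sC$. If not, use $H$ and the time $s$ as coordinates near $p$. A small
subarc around $p$ lies in a half-plane $H\ge h_0$ and has both ends on the line
$H=h_0$. The ends of a small shift of this subarc interlace with its own ends, so the
two arcs meet. This proves the claim.

Hence the flow fixes $C$, and $H$ is constant on $B$.
\end{proof}

\begin{lemma}
Every $\Lambda$-invariant half, containing $\id$ if $\eps=1$, has the form stated in
Theorem \ref{C}.
\end{lemma}
\begin{proof}
The circles through $(0,0)$ and $(\infty,\infty)$ form an invariant pencil. Its
branches are admissible by Lemmas \ref{rolle} and \ref{spiral}. Every circle with two
fixed points is conjugate to a member of this pencil. This settles the case $\eps=-1$.

Let $\eps=1$, and let $f$ be a circle without fixed points. For cyclically ordered
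quadruples we have
\[
e^{-\ell(x_1,x_2,x_3,x_4)}+e^{-\ell(x_2,x_3,x_4,x_1)}=1 .
\]
So $f$ can neither increase nor decrease $\ell$ on all of them, and it preserves
$\ell$ on some quadruple. By Lemma \ref{rolle}, $f$ is a M\"obius map, hence elliptic.

Let $f$ have exactly one fixed point. Move the corresponding point of $D$ slightly to
the side on which $f$ lies, and join it to two other points of $f$. The new circle is
close to $f$ and has no fixed point. So $f$ is a limit of elliptic maps and is
parabolic.

A circle that permutes three points cyclically has no fixed point, so some elliptic
map is a circle. By continuity of joining and the above, the elliptic circles form an
open and closed subset of the connected set of elliptic maps. Hence all elliptic maps
are circles, and so are their parabolic limits.
\end{proof}

\subsection{Sufficiency}

Fix a pencil as in Theorem \ref{C}. Let $\F_1$ be the set of conjugates of its members
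other than $\id$. Let $\M_0$ be the set of non-hyperbolic elements of $\Lambda$ if
$\eps=1$, and let $\M_0=\emptyset$ if $\eps=-1$. Each $f\in\F_1$ has exactly two fixed
points, which cut it into two closed \emph{arcs}. We orient these by the positive
direction of $x$. Each arc is conjugate to
\[
\Gamma_u=\{(x,\eps u(x))\mid0\le x\le\infty\}
\]
for a right branch $u$. Members of $\F_1$ with the same fixed points lie in the same
conjugate of the pencil.

Let $K(u)$ be the range of $u(x)/x$. If $u$ is not linear, this quotient is strictly
monotone, since the branches $au(x/a)$ are disjoint. Right branches from different
orbits have disjoint sets $K(u)$, and $1\notin K(u)$ if $\eps=1$. Both $u$ and
$u^*(x)=1/u(1/x)$ are linear, or both are spirals and thus strictly convex or concave.
It follows that
\begin{equation}\label{K}
u[x,x']\in K(u),\qquad 1/u^*[x,x']\in K(u).
\end{equation}
If $\eps=1$, then \eqref{K} shows that
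\begin{equation}\label{between}
u'(x)\text{ lies between $1$ and }(u(x)/x)^2 .
\end{equation}
For either sign $\eps$, the function $f-\id$ is strictly monotone on $\R$ for every
member $f\ne\id$ of the pencil.

A \emph{model arc of index $k>0$} is a conjugate of
$\{(x,\eps kx)\mid0\le x\le\infty\}$, where $\eps k\ne1$. For two points off $D$, the
cross-ratio
\[
\delta=\left|\frac{(x_2-x_1)(y_2-y_1)}{(y_1-x_1)(y_2-x_2)}\right|
\]
is $\Lambda$-invariant. On $y=\eps kx$ it equals
$k(\lambda-1)^2/((\eps k-1)^2\lambda)$, which increases strictly with
$\lambda=x_2/x_1>1$. We note that
\begin{equation}\label{model}
\text{model arcs of equal index through two points, in the same order, coincide.}
\end{equation}
Indeed, this is clear if both points are ends. Otherwise map each arc to the standard
one so that a chosen interior common point gets abscissa $1$. The images of the other
point then agree, by the formula for $\delta$ or because it is an end. The two
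elements of $\Lambda$ so obtained agree at three points of $\RR$, and are equal.

\begin{lemma}\label{three}
Any three points of $\Gamma_u$ lie, in the same order, on a unique model arc, and its
index belongs to $K(u)$. If $u$ is not linear, the index is strictly monotone in each
of the three abscissae, in the same sense for all three.
\end{lemma}
\begin{proof}
We may assume that $u$ is a spiral.

1) Let $M$ be the M\"obius map through the points with abscissae $x_1<x_2<x_3$. We
must show that $M$ has two fixed points and that neither lies in $(x_1,x_3)$. For
$\eps=-1$ this is clear, as $M$ reverses orientation and is negative on $(x_1,x_3)$.

Let $\eps=1$. Replacing $u$ by $u^*$, by its inverse, or by both, we may assume that
$u(x)/x$ is increasing and greater than $1$. Then $u$ is strictly convex. If
$x_3=\infty$, then $M$ is affine, with slope greater than $1$ by \eqref{K}, and
$M(x_1)\ge x_1$. The claim follows. If $x_3<\infty$, then $M$ has a pole $\pi>x_3$
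and is convex on $(-\infty,\pi)$. If $x_1=0$, then $M'(0)>1$ by \eqref{K}, and again
the claim follows. Finally let $x_1>0$. Just before $\pi$ we have $M>u$, so $\Delta<0$.
Applied to $(0,x_1,x_2,x_3)$ this gives $M(0)<0$. Since $M(x_1)>x_1$, the convex
function $M-\id$ has a simple zero in $(0,x_1)$ and is positive from there up to
$\pi$. This proves the claim.

2) For $0\le x_1<x_2<x_3<x_4\le\infty$, let $k_i$ be the index of the triple that
omits $x_i$. The four model arcs are distinct because $u$ is a spiral. By
\eqref{model} the $k_i$ are distinct. They are continuous on a connected set, so
their order is constant. For the quadruple $(0,x,x',\infty)$ we have
\[
k_4=\frac1{u^*[1/x',1/x]},\qquad k_3=\frac{u(x)}x,\qquad
k_2=\frac{u(x')}{x'},\qquad k_1=u[x,x'].
\]
These satisfy $k_4<k_3<k_2<k_1$ if $u(x)/x$ increases, and the reverse inequalities
if it decreases. This proves the monotonicity. By \eqref{K}, triples containing an
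end have their index in $K(u)$. The index of any other triple lies between two such
indices.
\end{proof}

\begin{lemma}\label{same}
If an arc of $f\in\F_1$ and an arc of $g\in\F_1$ have three common interior points,
then $f=g$.
\end{lemma}
\begin{proof}
The index of the three points lies in the set $K$ of each arc. So the arcs are
$\gamma_1\Gamma_u$ and $\gamma_2\Gamma_u$ for the same $u$, and $f,g$ are the
corresponding conjugates of the pencil member with right branch $u$. If $u$ is linear,
both arcs equal the model arc. Then $\gamma=\gamma_2^{-1}\gamma_1$ has the form
$x\mapsto ax$ and fixes that member.

Otherwise $\gamma$ maps points $p_1<p_2<p_3$ of $\Gamma_u$ to points
$p_1'<p_2'<p_3'$ of $\Gamma_u$. By Lemma \ref{three}, $\delta(p,q)$ increases strictly
when $p$ and $q$ move apart along $\Gamma_u$. As $\gamma$ preserves $\delta$, either
$p_i'>p_i$ for all $i$, or $p_i'<p_i$ for all $i$, or $p_i'=p_i$ for all $i$. The two
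triples have the same index, so only the last case is possible. Hence $\gamma=\id$.
\end{proof}

\begin{lemma}
Distinct members of $\M_0\cup\F_1$ have at most two common points.
\end{lemma}
\begin{proof}
Suppose that $f\in\F_1$ and $g\ne f$ have three common points. Choose lifts $F,G$ as
in Section 2.

1) If $g\in\M_0$, then $G-\id$ lies between two consecutive integers. So all common
points lie on one closed arc of $f$. By Lemma \ref{three}, $g$ is hyperbolic, a
contradiction. Hence $g\in\F_1$, and by Lemma \ref{same} there are only finitely many
common points.

2) Let $h\in\F_1$ have fixed points $a,b$. Conjugate $h$ by a parabolic element that
fixes $b$ and moves $a$ forward. In coordinates with $a=0$ and $b=\infty$, this
shifts the graph of the strictly monotone function $h-\id$ to the right. So, except at
$b$, the lift of $h$ is strictly raised if $h-\id$ is decreasing, and strictly lowered
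if $h-\id$ is increasing. Moving $a$ backward has the opposite effect. We call these
operations \emph{moves}. One move at each fixed point can raise the lift everywhere,
or lower it everywhere.

On two of the intervals between consecutive common points, $F-G$ has the same sign.
Small moves of $g$ therefore produce at least four crossings. We may thus assume that
$f$ and $g$ cross at least four times and have no common fixed point.

3) At a common point, the parity of the integer part of $F(x)-x=G(x)-x$ determines
both the arc of $f$ and the arc of $g$. By Lemma \ref{same} there are exactly two
common points of each parity, and all four are crossings. In particular, each arc of
$g$ meets $f$.

Let $\eps=1$. We may take $F$ to have fixed points, and then $G$ has them too. In
$\mathbb S^1$, the intervals $U_f=\{F>\id\}$ and $U_g=\{G>\id\}$ intersect, and so do
their complements. If their ends were interlaced, $F-G$ would have opposite signs at
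the ends of $U_f\cap U_g$, and this interval would contain an odd number of crossings.
So we may assume $U_g\subset U_f$. Two moves shrink $U_f$ to $U_g$ and produce
$f_0\in\F_1$ with lift $F_0<F$. Now $f_0$ and $g$ lie in one pencil. Hence
$G\le F_0<F$ on one arc of $g$, a contradiction.

Let $\eps=-1$. Define $a_n,a_n'$ by $F(a_n)-a_n=G(a_n')-a_n'=-n$. Each interval
$(a_n,a_{n+1})\cap(a_n',a_{n+1}')$ contains exactly two crossings, so $F-G$ has the
same sign at its ends. It follows that the sign of $a_n'-a_n$ does not depend on $n$.
We may assume $a_n<a_n'<a_{n+1}$. Two forward moves take the $a_n$ to the $a_n'$ and
produce $f_0$ with lift $F_0>F$. Again $f_0$ and $g$ lie in one pencil. Hence
$G\ge F_0>F$ on one arc of $g$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{C}]
The hyperbolic elements of $\Lambda$ form a connected set. The two fixed points and
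the pencil parameter give local parameters on $\F_1$. So only the third condition of
Lemma \ref{glue} remains to be checked. Let $g_n\in\F_1$ have fixed points
$a_n\to a$ and $b_n\to b$.

If $a\ne b$, then $g_n$ is conjugate to a member of the pencil by a convergent
sequence in $\Lambda$, and the condition follows. Let $a=b$. If $\eps=-1$, then $g_n$
exchanges the short and the long interval between $a_n$ and $b_n$. The graphs then
accumulate only on the cross through $(a,a)$.

If $\eps=1$, conjugate by a convergent sequence so that $b_n=\infty$ and
$|a_n|\to\infty$. By \eqref{between}, $g_n'(x)$ lies between $1$ and
$((g_n(x)-a_n)/(x-a_n))^2$. So $g_n'\to1$ uniformly on the part of the graph in any
bounded subset of $\R^2$. Either the graphs accumulate only on the cross through
$(\infty,\infty)$, or a subsequence tends to a translation $x\mapsto x+c$, which
belongs to $\M_0$.
\end{proof}

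\section{Proof of Theorem \ref{D}}

Suppose that the circles of a half through $p$ fall into classes, each of which
partitions the derived plane at $p$. Then the Axiom of Touching holds at $p$ if and
only if circles from different classes always have a second common point. We call
this the \emph{class criterion}.

1) Consider a half from Theorem \ref{A}. The circles through $(\infty,\eta)$ form the
orbit $f\mathrm L_2$ of some $f$. In the coordinates $(x,f^{-1}(y))$ they are the
lines of positive slope, so the axiom holds there. At a point with $x$ finite, apply
Lemma \ref{touch} to the dilations of the first factor about $x$. For $\Sigma_2$ use
the chart $g^{-1}(y)$ at $y=0$ and the chart $h^{-1}(-1/y)$ at $y=\infty$. Condition
(b) supplies the derivatives in these charts.

2) Consider a half from Theorem \ref{B}. The axiom holds at finite points by Lemmas
\ref{touch} and \ref{suffB}, and it clearly holds at $(\infty,\infty)$. Every other
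point is a translate of $(0,\infty)$ or $(\infty,0)$. At $(0,\infty)$ we have the
classes $\{f_t+c\mid c\in\R\}$. For $t>s$, the function $f_t-f_s$ has the sign of $x$
and tends to $0$ at $\pm\infty$. So the class criterion holds if and only if
$u_t-u_s$ is unbounded on both sides. At $(\infty,0)$ the same applies to the inverse
functions. This proves the second assertion.

Let $0\le d\le1$ and $a>1$. Then
\[
au^{-1}(y/a^d)-u^{-1}(y)\ge(a-1)u^{-1}(y),\qquad
a^du(x/a)-u(x)\ge(a^d-1)u(x).
\]
This gives unboundedness, except for the second difference when $d=0$. That difference
equals $\int_{x/a}^x1/w$, which tends to $\infty$ as $x\to0$ because $w(x)/x\to0$.
The first assertion is now proved.

3) Consider a half from Theorem \ref{C}. At a point off $D$ all circles are $C^1$
with non-zero derivative, and the stabiliser rescales the derivatives. So Lemma
\ref{touch} applies. Since $\Lambda$ is transitive on $D$, it remains to consider
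$(\infty,\infty)$. Put $z=y-x$. The circles through this point are the curves
$z=(f-\id)(x-b)$ with $f\ne\id$ in the pencil and, if $\eps=1$, the lines $z=c$.

Suppose that some $f-\id$ omits a value $c$, which can happen only for $\eps=1$. Then
through any point of the curve $f$ there pass two circles that touch $z=c$, namely $f$
and a line $z=c'$. So the axiom fails. If every $f-\id$ is onto, each $f$ gives one
class, and for $\eps=1$ the lines $z=c$ form a further class that meets all others.
The class criterion now gives the third assertion.

4) For $\Sigma_0$, identify $\R/\mathbb Z$ with $\RR$ so that rotations become
M\"obius maps. The classical positive half arises from $f=\frac12+\frac1\pi\arctan x$,
with $1/f'=\pi(1+x^2)$. For $\Sigma_2$ it arises from $g=h=\id$ and
$f_\pm=\pm1-1/x$, with $f_+/f_+'=x(x-1)$. Add to $f$, respectively to $f_+$, a
$C^3$-small smooth function that is supported in $[2,3]$ and fails to be analytic at
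three or more points. The conditions of Theorem \ref{A} still hold. Together with the
classical negative half we obtain a flat Minkowski plane.

The identity component of its automorphism group preserves the classical half. It
therefore normalises $\Lambda$ on each factor and consists of pairs of M\"obius maps.
If it had dimension at least $4$, the perturbed circle would be fixed by a
one-parameter group. It would then be analytic except at two points at most, which is
not the case. So the group dimension is $3$.

5) Let $d<0$ and
\[
u(x)=\int_x^\infty(\xi+\xi^{2-d})^{d-1}\,d\xi .
\]
Then $w=x+x^{2-d}$ is strictly convex, and $u(x)/x^d$ decreases from $1/|d|$ to $0$.
The odd functions with branches $a^du(x/a)$, $a>0$, and $kx^d$, $k\ge1/|d|$, form a
pencil as in Theorem \ref{B}. The difference
\[
\frac{x^d}{|d|}-u(x)=\int_x^\infty\xi^{d-1}\bigl(1-(1+\xi^{1-d})^{d-1}\bigr)\,d\xi
\]
is bounded, because the integrand is at most $\min(1-d,\xi^{d-1})$. So this half and
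its reflection form a $\Phi_d$-invariant plane that violates the Axiom of Touching.

For $\Lambda$, let $u(x)=x+x/(1+x)$. Then $w=(1+x)/\sqrt{1+(1+x)^2}$ is strictly
concave, and $K(u)=(1,2)$. Take the odd functions with branches $au(x/a)$ and
$au^*(x/a)$ for $a>0$, and $kx$ for $k\le\frac12$, $k=1$ and $k\ge2$. They form a
pencil of type $1$ as in Theorem \ref{C}. Since $u-\id$ is bounded, the Axiom of
Touching fails. Complete this half by the classical negative half.

A toroidal circle plane of group dimension at least $4$ is a flat Minkowski plane
\cite[Theorem 1.2]{CHS1}. Hence the planes in this part have group dimension exactly
$3$. This proves Theorem \ref{D}. \qed

\end{document}
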